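\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{cor}[teor]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\om}{\omega}
\newcommand{\bs}{{\boldsymbol{s}}}
\newcommand{\K}{K\"ahler}
\newenvironment{proof}[1][]{\noindent\textbf{Proof#1.}\ }{\hspace*{\fill}$\Box$\medskip}

\begin{document}

\title{Almost balanced bases and the first eigenvalue of the Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short and elementary proof of the following estimate of
Arezzo, Ghigi and Loi. If a compact \K\ manifold $(M,g,\om)$ of dimension $n$
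carries a globally generated bundle $E$ of rank $r$ with stable Gieseker
point, then
\begin{equation*}
\lambda_1(M,g)\le \frac{4\pi\,h^0(E)}{r(h^0(E)-r)}\cdot
\frac{\langle c_1(E)\cup[\om]^{n-1},[M]\rangle}{(n-1)!\,\vol(M,[\om])}.
\end{equation*}
The proof needs neither the existence of a balanced basis nor the Kempf--Ness
theorem. We minimize the $L^p$ norm on the orbit of the Gieseker point and
let $p$ tend to $0$. The same method shows that semistability is enough.
\end{abstract}

\section{Introduction and statement of the results}

How large can the first eigenvalue $\lambda_1$ of the Laplacian be when the
metric varies in a \K\ class? The classical way to get an explicit answer is
to map the manifold to a homogeneous space, to move the map until the
coordinate functions have mean zero, and to insert these functions in the
Rayleigh quotient. Hersch \cite{He} and Yang and Yau \cite{YY} did this with
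the two-sphere as target, and Bourguignon, Li and Yau \cite{BLY} with
projective space. (For bounds on all the eigenvalues, with no claim to sharp
constants, see \cite{Ko,Yu}.)

Arezzo, Ghigi and Loi extended the method to the maps into Grassmannians
defined by vector bundles. For a bundle $E$ of rank $r$ their hypothesis
concerns the \emph{Gieseker point}
\begin{equation*}
T_E:\Lambda^rH^0(E)\longrightarrow H^0(\det E),
\end{equation*}
the linear map given by the pointwise wedge product of sections. It is called
\emph{stable} if its orbit under $\SL(H^0(E))$ is closed and its stabilizer
is finite, and \emph{semistable} if $0$ is not in the closure of the orbit.
The aim of this paper is to give a simpler proof of their main result
\cite[Theorem 1.1]{AGL}. As usual manifolds are connected, and we assume
$h^0(E)>r$ so that the bound is defined.

\begin{teor}[Arezzo--Ghigi--Loi]\label{main}
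Let $M$ be a compact \K\ manifold of complex dimension $n$, and $E$ a
globally generated holomorphic vector bundle of rank $r$ on $M$ whose
Gieseker point is stable. Every \K\ metric $g$ on $M$, with \K\ form $\om$,
satisfies
\begin{equation}\label{est1}
\lambda_1(M,g)\le \frac{4\pi\,h^0(E)}{r(h^0(E)-r)}\cdot
\frac{\langle c_1(E)\cup[\om]^{n-1},[M]\rangle}{(n-1)!\,\vol(M,[\om])}.
\end{equation}
When $\om\in2\pi c_1(L)$ for a line bundle $L$, and
$\deg E=c_1(E)\cdot c_1(L)^{n-1}$, this reads
\begin{equation}\label{est2}
\lambda_1(M,g)\le\frac{2n\,h^0(E)\deg E}{r(h^0(E)-r)\,c_1(L)^n}.
\end{equation}
\end{teor}

The earlier proofs known to us all rest on Wang's theorem \cite{Wa} that
$H^0(E)$ has a \emph{balanced} basis, that is, one for which the test
functions have mean exactly zero. Such a basis is found by minimizing
$\int_M\log|S|$ as $S$ runs over the orbit of $T_E$, and the difficulty is
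that this integrand becomes singular when $S$ acquires zeros. In
\cite[Lemma 2.3]{AGL} and \cite{BG08} the Kempf--Ness theorem is combined
with a uniform lower bound for the integral of the logarithm of a holomorphic
section \cite[Lemma 3.6]{Wa}. The shortest version we know, due to Phong and
Sturm \cite[\S2]{PS}, uses this bound in the form of the continuity and
positivity of $\exp\int_M\log|S|$ for $S\neq0$. Alternatively one can use
geodesic convexity and numerical criteria for the stability of measures, as
developed in \cite{BG17}.

Our observation is that this existence problem need not be solved, since it is
enough to make the means arbitrarily small. For $p>0$ the function
$\int_M|S|^p$ has no singularity, and it obviously has a minimum on a closed
orbit. At the minimum the test functions have mean zero with respect to the
weight $|S|^p$, and as $p\to0$ the normalized weights tend to $1$ almost
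everywhere. Thus dominated convergence takes the place of the logarithmic
estimate, of convexity and of the Kempf--Ness theorem. The only fact about
zeros of holomorphic sections that we use is that they form a null set.

The finiteness of the stabilizer plays no role, and a few more lines remove
the closedness of the orbit as well.

\begin{teor}\label{semi}
The estimates \eqref{est1} and \eqref{est2} remain true if $T_E$ is only
semistable.
\end{teor}

Semistability can be much easier to check. For instance, the sharp bound
\cite[Theorem 1.3]{AGL} now follows without the Hilbert--Mumford criterion.

\begin{cor}[Arezzo--Ghigi--Loi]\label{grass}
On the Grassmannian $M=\G(r,N)$, every \K\ metric $g$ with \K\ form in
$2\pi c_1(M)$ has $\lambda_1(M,g)\le2$.
\end{cor}

The test functions and their energy (Lemma \ref{energy}) are those of
\cite{BLY,AGL}, and the derivative of the determinant in Lemma \ref{weighted}
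is the one in \cite[Lemma 2.1]{PS}. Choosing a basis by an extremal problem in
$L^p$ is an idea from Banach space theory: for $r=1$, Lemma \ref{weighted} is
a form of the change of density lemma of Lewis \cite{Le}, extended to $p<1$ by
Schechtman and Zvavitch \cite{SZ}. A related passage to the limit, for finite
sets of vectors, occurs in statistics \cite{CCP}. What we add is the use of
the limit $p\to0$ on the orbit of the Gieseker point to bypass Wang's theorem.
No result of these papers is assumed below.

\section{The setting and the proofs}

Throughout, $E$ is globally generated, $V=H^0(E)$, $N=\dim V$, and
$d\nu=\om^n/(n!\vol(M,[\om]))$ is the Riemannian probability measure. For a
matrix $B$ we write $|B|^2=\tr B^*B$.

\subsection{Maps to Grassmannians}

Let $\bs=(s_1,\dots,s_N)$ be a basis of $V$. In a local holomorphic frame
$\sigma_1,\dots,\sigma_r$ of $E$ write
$s_j=\sum_\alpha a_{j\alpha}\sigma_\alpha$. The $N\times r$ matrix
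$A=(a_{j\alpha})$ is holomorphic and has rank $r$ at every point. A change of
frame replaces $A$ by $AC$, with $C$ holomorphic and invertible. Therefore
\begin{equation*}
P_\bs=A(A^*A)^{-1}A^*,\qquad F_\bs=P_\bs-\frac rN I_N
\end{equation*}
are smooth matrix functions on all of $M$. The first is the orthogonal
projection onto the column space of $A$, so the second is Hermitian and
traceless. The entries of $F_\bs$ will be the test functions.

\begin{lemma}\label{energy}
For every basis $\bs$ one has $|F_\bs|^2\equiv r(N-r)/N$ and
\begin{equation*}
\int_M|\nabla F_\bs|^2\,\frac{\om^n}{n!}
=\frac{4\pi}{(n-1)!}\,\langle c_1(E)\cup[\om]^{n-1},[M]\rangle .
\end{equation*}
\end{lemma}

\begin{proof}
Since $P_\bs$ is a projection of rank $r$, $|F_\bs|^2=r-r^2/N$.

The rule $|\sigma_1\wedge\dots\wedge\sigma_r|^2=1/\det(A^*A)$ defines a
Hermitian metric on $\det E$, so its curvature form
$\Theta=i\partial\bar\partial\log\det(A^*A)$ represents $2\pi c_1(E)$. Hence
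it suffices to show that
\begin{equation}\label{pointwise}
|\nabla F_\bs|^2\,\frac{\om^n}{n!}=2\,\Theta\wedge\frac{\om^{n-1}}{(n-1)!}.
\end{equation}
Neither side is affected by a unitary change of basis or by a change of frame.
So, near a given point $x$, we may assume that $A=\binom{I_r}{Z}$, with
$Z=(z_{j\alpha})$ holomorphic and $Z(x)=0$. Then
\begin{equation*}
P_\bs=\begin{pmatrix}I_r&Z^*\\Z&0\end{pmatrix}+O(|Z|^2),\qquad
\log\det(A^*A)=|Z|^2+O(|Z|^4).
\end{equation*}
At $x$ this gives $|\nabla F_\bs|^2=2\sum|\nabla z_{j\alpha}|^2$ and
$\Theta=\sum i\,dz_{j\alpha}\wedge d\bar z_{j\alpha}$. Now \eqref{pointwise}
follows, because every holomorphic function $z$ satisfies
$|\nabla z|^2\om^n=n\,i\,dz\wedge d\bar z\wedge\om^{n-1}$.
\end{proof}

\subsection{Stability and almost balanced bases}

Fix a basis $e_1,\dots,e_N$ of $V$ and any Hermitian metric $h$ on $\det E$.
An element $S$ of the finite-dimensional space
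$\W=\Hom(\Lambda^rV,H^0(\det E))$ is the same as the family of sections
$S_I=S(e_{i_1}\wedge\dots\wedge e_{i_r})$, where $I=(i_1<\dots<i_r)$. Put
\begin{equation*}
|S|(x)=\Bigl(\sum_I|S_I(x)|_h^2\Bigr)^{1/2},\qquad \|S\|=\max_M|S|.
\end{equation*}
Call a basis $\bs$ \emph{unimodular} if $s_j=ae_j$ for some $a\in\SL(V)$, and
let $T_\bs=T_E\circ\Lambda^ra\in\W$ be the family of the sections
$s_{i_1}\wedge\dots\wedge s_{i_r}$. The orbit of $T_E$ is then
\begin{equation*}
\mathcal O=\{T_\bs:\bs\text{ unimodular}\}.
\end{equation*}
In a local frame the components of $T_\bs$ are the $r\times r$ minors of $A$,
so the Cauchy--Binet formula gives
\begin{equation}\label{binet}
|T_\bs|^2=\det(A^*A)\,|\sigma_1\wedge\dots\wedge\sigma_r|_h^2>0 .
\end{equation}

\begin{lemma}\label{weighted}
If $\mathcal O$ is closed, then for every $p>0$ there is a unimodular basis
$\bs$ such that $\int_M|T_\bs|^pF_\bs\,d\nu=0$.
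\end{lemma}

\begin{proof}
The function $J(S)=\int_M|S|^p\,d\nu$ is continuous on $\W$, positive away
from $0$, and homogeneous of degree $p$. Hence $J(S)\ge c\|S\|^p$ for some
$c>0$, and $J$ attains its minimum over the closed set $\mathcal O$ at some
point $T_\bs$.

Let $X$ be a traceless Hermitian $N\times N$ matrix. The basis $e^{tX}\bs$,
with elements $\sum_k(e^{tX})_{jk}s_k$, is unimodular and has local matrix
$e^{tX}A$. We have
\begin{equation*}
\frac{d}{dt}\Big|_{t=0}\log\det(A^*e^{2tX}A)
=2\tr\bigl((A^*A)^{-1}A^*XA\bigr)=2\tr(XF_\bs).
\end{equation*}
By \eqref{binet} the integrand of $J(T_{e^{tX}\bs})$ is smooth in $(t,x)$, and
\begin{equation}\label{variation}
\frac{d}{dt}\Big|_{t=0}J(T_{e^{tX}\bs})
=p\tr\Bigl(X\int_M|T_\bs|^pF_\bs\,d\nu\Bigr).
\end{equation}
The left side vanishes by minimality. The integral on the right is itself
traceless and Hermitian, so we may take it for $X$. It is therefore zero.
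\end{proof}

\begin{lemma}\label{almost}
If $\mathcal O$ is closed, then
$\inf_\bs\bigl|\int_MF_\bs\,d\nu\bigr|=0$, the infimum being over all bases
of $V$.
\end{lemma}

\begin{proof}
Let $\bs_k$ be the basis given by Lemma \ref{weighted} for $p=1/k$, and put
\begin{equation*}
F_k=F_{\bs_k},\qquad S_k=T_{\bs_k}/\|T_{\bs_k}\|,\qquad w_k=|S_k|^{1/k}.
\end{equation*}
Then $0<w_k\le1$ and $\int_Mw_kF_k\,d\nu=0$. The unit sphere of $\W$ is
compact, so along a subsequence $S_k$ converges to some $S\ne0$. Some
component of $S$ is a nonzero holomorphic section, hence $|S|(x)>0$ for almost
every $x$. At each such point $w_k(x)\to1$. Since $|F_k|\le\sqrt r$, dominated
convergence gives, along the subsequence,
\begin{equation}\label{limit}
\Bigl|\int_MF_k\,d\nu\Bigr|\le\Bigl|\int_Mw_kF_k\,d\nu\Bigr|
+\sqrt r\int_M(1-w_k)\,d\nu\longrightarrow0 .
\end{equation}
\end{proof}

\subsection{The proofs}

\begin{proof}[ of Theorem \ref{main}]
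Let $\bs$ be any basis. Apply the Rayleigh principle to each entry of
$F_\bs-\int_MF_\bs\,d\nu$ and add:
\begin{equation*}
\lambda_1(M,g)\Bigl(\int_M|F_\bs|^2d\nu-\Bigl|\int_MF_\bs\,d\nu\Bigr|^2\Bigr)
\le\int_M|\nabla F_\bs|^2d\nu .
\end{equation*}
By Lemma \ref{energy} this says that
\begin{equation*}
\lambda_1(M,g)\Bigl(\frac{r(N-r)}{N}-\Bigl|\int_MF_\bs\,d\nu\Bigr|^2\Bigr)
\le\frac{4\pi\,\langle c_1(E)\cup[\om]^{n-1},[M]\rangle}
{(n-1)!\,\vol(M,[\om])}.
\end{equation*}
The orbit of a stable point is closed, so Lemma \ref{almost} yields
\eqref{est1}. If $\om\in2\pi c_1(L)$, then
$\langle c_1(E)\cup[\om]^{n-1},[M]\rangle=(2\pi)^{n-1}\deg E$ and
$\vol(M,[\om])=(2\pi)^nc_1(L)^n/n!$, which turns \eqref{est1} into
\eqref{est2}.
\end{proof}

\begin{proof}[ of Theorem \ref{semi}]
We only have to recover the conclusion of Lemma \ref{almost}. Fix $p=1/k$ and
minimize $J$ over the closure $\overline{\mathcal O}$. By semistability the
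minimum is attained at a point $R\neq0$.

View $\W$ as $\Lambda^r\C^N\otimes H^0(\det E)$. A traceless Hermitian matrix
$X$ induces a Hermitian operator $\hat X$ on the first factor, and
$T_{e^{tX}\bs}=e^{t\hat X}T_\bs$. In particular $e^{t\hat X}$ preserves
$\overline{\mathcal O}$. For every $S\in\W$,
\begin{equation*}
D_X(S):=\frac{d}{dt}\Big|_{t=0}J(e^{t\hat X}S)
=p\int_M|S|^{p-2}\langle\hat XS,S\rangle\,d\nu,
\end{equation*}
where the integrand is taken to be $0$ at the zeros of $S$. This integrand is
bounded by a constant times $|S|^p$, so it is continuous in $(x,S)$. That
justifies the differentiation and shows that $D_X$ is continuous on $\W$.

By minimality $D_X(R)=0$ for all $X$. Hence, by \eqref{variation},
$\int_M|T_\bs|^pF_\bs\,d\nu\to0$ as $T_\bs\to R$, while
$\|T_\bs\|\to\|R\|>0$. In the notation of Lemma \ref{almost} we can therefore
choose $\bs_k$ with $|\int_Mw_kF_k\,d\nu|\le1/k$, and \eqref{limit} holds as
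before.
\end{proof}

\begin{proof}[ of Corollary \ref{grass}]
Let $E$ be the dual of the universal subbundle. It is globally generated, has
rank $r$ and $h^0(E)=N$, and $T_E$ is an isomorphism, because the Pl\"ucker
coordinates form a basis of $H^0(\det E)$. Since $\det\Lambda^ra=1$ for
$a\in\SL(V)$, all points of the orbit have the same nonzero determinant with
respect to fixed bases. So $T_E$ is semistable. Finally $n=r(N-r)$ and
$c_1(M)=Nc_1(E)$, so for $L=K_M^{-1}$ the right side of \eqref{est2} equals
$2$.
\end{proof}

\section{Final remarks}

The bases $\bs_k$ are never shown to converge, or even to stay bounded. We
only take a limit of the normalized points $S_k$, and this limit may have
zeros. For this reason no estimate uniform in $p$ is required. For the same
reason the argument is not a proof of Wang's theorem: it gives the eigenvalue
bound without producing an exactly balanced basis.

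\medskip

For a line bundle $T_E$ is the identity of $V$. Its orbit is $\SL(V)$, which
is closed in $\Hom(V,V)$, and its stabilizer is trivial. The case $r=1$ of the
proof of Theorem \ref{main} is therefore a proof of the estimate of
Bourguignon, Li and Yau \cite{BLY}.

\begin{thebibliography}{99}
\small

\bibitem{AGL} C.~Arezzo, A.~Ghigi and A.~Loi, \emph{Stable bundles and the
first eigenvalue of the Laplacian}, J. Geom. Anal. 17 (2007), 375--386.
Numbering as in arXiv:math/0511670.

\bibitem{BG08} L.~Biliotti and A.~Ghigi, \emph{Homogeneous bundles and the
first eigenvalue of symmetric spaces}, Ann. Inst. Fourier 58 (2008),
2315--2331.

\bibitem{BG17} L.~Biliotti and A.~Ghigi, \emph{Stability of measures on \K\
manifolds}, Adv. Math. 307 (2017), 1108--1150.

\bibitem{BLY} J.-P.~Bourguignon, P.~Li and S.-T.~Yau, \emph{Upper bound for
the first eigenvalue of algebraic submanifolds}, Comment. Math. Helv. 69
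(1994), 199--207.

\bibitem{CCP} Y.~Chitour, R.~Couillet and F.~Pascal, \emph{On the convergence
of Maronna's $M$-estimators of scatter}, arXiv:1403.5977.

\bibitem{He} J.~Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de
membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris S\'er. A-B 270
(1970), A1645--A1648.

\bibitem{Ko} G.~Kokarev, \emph{Bounds for Laplace eigenvalues of \K\ metrics},
Adv. Math. 365 (2020), 107061.

\bibitem{Le} D.~R.~Lewis, \emph{Finite dimensional subspaces of $L_p$}, Studia
Math. 63 (1978), 207--212.

\bibitem{PS} D.~H.~Phong and J.~Sturm, \emph{Stability, energy functionals,
and \K-Einstein metrics}, Comm. Anal. Geom. 11 (2003), 565--597;
arXiv:math/0203254.

\bibitem{SZ} G.~Schechtman and A.~Zvavitch, \emph{Embedding subspaces of $L_p$
into $\ell_p^N$, $0<p<1$}, Math. Nachr. 227 (2001), 133--142.

\bibitem{Wa} X.~Wang, \emph{Balance point and stability of vector bundles over
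a projective manifold}, Math. Res. Lett. 9 (2002), 393--411.

\bibitem{YY} P.~C.~Yang and S.-T.~Yau, \emph{Eigenvalues of the Laplacian of
compact Riemann surfaces and minimal submanifolds}, Ann. Scuola Norm. Sup.
Pisa Cl. Sci. (4) 7 (1980), 55--63.

\bibitem{Yu} Y.~Yuan, \emph{Upper bounds of the Laplace spectrum on compact
\K\ manifolds}, arXiv:2609.15593.

\end{thebibliography}

\end{document}
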